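\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Optimal error bounds for the $K$-(co-)homology of classifying spaces]
{Optimal error bounds for the topological $K$-(co-)homology of classifying
spaces of discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\bfC}{\mathbf C}
\newcommand{\bfE}{\mathbf E}
\newcommand{\bfF}{\mathbf F}
\newcommand{\bfK}{\mathbf K}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bfQ}{\mathbf Q}
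\newcommand{\bfS}{\mathbf S}
\newcommand{\calc}{\mathcal C}
\newcommand{\calg}{\mathcal G}
\newcommand{\calo}{\mathcal O}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cok}{coker}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\mor}{mor}
\DeclareMathOperator{\tors}{tors}

\begin{document}

\begin{abstract}
Let $G$ be a discrete group with a finite model for its classifying space for
proper actions. Joachim and L\"uck computed $K^*(BG)$ and $K_*(BG)$ by exact
sequences, each of which contains three unspecified finite groups. We determine
the best possible annihilators of the two outer groups in terms of the dimension
of the model and the exponent of the finite subgroups. We also give an explicit
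annihilator for the third group and describe $K^*(BG)$ and $K_*(BG)$ up to
isomorphism. The main tool is a $K$-theoretic transfer from the orbit space of a
finite dimensional proper $G$-$CW$-complex to its Borel construction, whose
optimal degree we compute. It requires neither cocompactness nor a bound on the
orders of the isotropy groups.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The purpose of this paper is to control the torsion which is lost when the
topological $K$-(co-)homology of the classifying space $BG$ of a discrete group is
computed from a proper action of $G$. For a proper $G$-$CW$-complex $X$ this
amounts to studying the projection
\[
q \colon EG \times_G X \to G\backslash X .
\]
If $X$ is acyclic, the source of $q$ has the same (co-)homology as $BG$.

We write $\IZ_p$ for the $p$-adic integers, $v_p$ for the $p$-adic valuation and
$\con_p(G)$ for the set of conjugacy classes of elements $g \neq 1$ of $p$-power
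order. A group has \emph{exponent $N$} if $g^N = 1$ for all its elements, where
$N \ge 1$ need not be minimal. We say that $X$ has exponent $N$ if all its
isotropy groups do. Put
\[
e(N,n) := N^n \cdot \prod_{p \mid N} p^{v_p(n!)} \quad \text{for } n \ge 0,
\qquad e(N,n) := 1 \quad \text{for } n < 0 .
\]

Suppose that $X$ is finite, proper, acyclic and of exponent $N$. Define
\begin{equation}\label{eq:r}
r_p^k := \sum_{(g) \in \con_p(G)} \; \sum_{i \in \IZ} \dim_{\IQ}
H^{k+2i}\bigl(C_G\langle g\rangle\backslash X^{\langle g\rangle};\IQ\bigr).
\end{equation}
If $X$ is a model for the classifying space for proper actions $\underline{E}G$,
the summands are Betti numbers of the centralizers $C_G\langle g\rangle$. Joachim
and L\"uck~\cite[Theorems~0.1 and~3.7]{JL} construct exact sequences
\begin{gather}
0 \to A^k \to K^k(G\backslash X) \xrightarrow{q^*} K^k(BG) \to
B^k \times \prod_{p \mid N} \IZ_p^{\,r_p^k} \to A^{k+1} \to 0;
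\label{eq:cohomology}
\\
0 \to A_{k+1} \to B^{k+1} \times \bigoplus_{p \mid N} (\IZ/p^\infty)^{r_p^{k+1}}
\to K_k(BG) \xrightarrow{q_*} K_k(G\backslash X) \to A_k \to 0.
\label{eq:homology}
\end{gather}
The error terms $A^k$, $A_k$ and $B^k$ depend only on the parity of $k$. They are
the groups called $A$, $B$, $C$, $A'$, $B'$, $C'$ in~\cite{JL}. It is shown there
that they are finite, and that they vanish and the sequences split after
inverting $N$. No bound for their exponents is given. Our main result, which is
proved in Section~\ref{sec:torsion}, supplies such bounds.

\begin{theorem}[Error terms for classifying spaces]\label{the:main}
Let $G$ be a discrete group. Let $X$ be a finite proper acyclic $G$-$CW$-complex
of dimension at most $d$ and of exponent $N$. Then:
\begin{enumerate}
\item\label{main:A}
The number $e(N,\lfloor (d-k)/2\rfloor)$ annihilates $A^k$ for $k = 1,2$, and it
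annihilates $A_k$ for $k = 0,1$;

\item\label{main:split}
For every $k \in \IZ$ there are homomorphisms
$\rho \colon K^k(BG) \to K^k(G\backslash X)$ and
$\sigma \colon K_k(G\backslash X) \to K_k(BG)$ such that $\rho \circ q^*$ and
$q_* \circ \sigma$ are multiplication by $e(N,\lfloor d/2\rfloor)$;

\item\label{main:B}
Let $M$ be a common multiple of the orders of the isotropy groups. Suppose that
$t \ge 1$ annihilates the torsion of
$H^*(C_G\langle g\rangle\backslash X^{\langle g\rangle};\IZ)$ for all $g \neq 1$
of prime power order. Put $N' = 2N$ if $N \equiv 2 \bmod 4$, and $N' = N$
otherwise. Then $B^k$ is annihilated by
$t \cdot M \cdot e(N',\lfloor (d-k)/2\rfloor)$ for $k = 1,2$;

\item\label{main:iso}
Put $b^k = \sum_i \dim_{\IQ} H^{k+2i}(G\backslash X;\IQ)$. Let
$I \subseteq K^0_G(X)$ be the augmentation ideal and let $T^k$ be the finite group
$\tors K_G^k(X)/I^m \cdot \tors K_G^k(X)$ for large $m$. Then
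\begin{align*}
K^k(BG) &\cong \IZ^{b^k} \times T^k \times \prod_{p \mid N} \IZ_p^{\,r_p^k};
\\
K_k(BG) &\cong \IZ^{b^k} \times T^{k+1} \times
\bigoplus_{p \mid N} (\IZ/p^\infty)^{r_p^{k+1}}.
\end{align*}
\end{enumerate}
\end{theorem}

The numbers in the first two assertions involve neither the orders of the finite
subgroups nor the number of cells. In Section~\ref{sec:examples} we show that they
are best possible for all values of $N$ and $d$.

\begin{theorem}[Optimality]\label{the:optimal}
For every $N \ge 1$ and $d \ge 0$ there is a group $G$ with a finite model $X$ for
$\underline{E}G$ of dimension at most $d$ and of exponent $N$ such that each of
$A^1$, $A^2$, $A_0$ and $A_1$ contains an element whose order is the number given
in Theorem~\ref{the:main}~\eqref{main:A}. In particular, the number in
Theorem~\ref{the:main}~\eqref{main:split} cannot be lowered.
\end{theorem}

The group $B^k$ behaves differently. Its exponent cannot be bounded in terms of
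$N$ and $d$, and neither $t$ nor $M$ can be omitted from assertion~\eqref{main:B},
see Example~\ref{exa:B}. We do not claim that the bound in~\eqref{main:B} is
optimal. Assertion~\eqref{main:iso} is a short consequence of~\cite{JL} and the
completion theorem of L\"uck and Oliver~\cite{LO}.

Assertions~\eqref{main:A} and~\eqref{main:split} remain true if $X$ is not
cocompact, see Theorem~\ref{the:Borel}. They come from the following result, which
is proved in Section~\ref{sec:transfer}. Here $\bfK$ is the periodic complex
$K$-theory spectrum.

\begin{theorem}[Transfer Theorem]\label{the:transfer}
Let $G$ be a discrete group and $n \ge 0$. Let $X$ be any proper $G$-$CW$-complex
of dimension at most $2n+1$ and of exponent $N$. Then there is a map of
$\bfK$-module spectra
\[
\tau \colon \bfK \wedge (G\backslash X)_+ \to \bfK \wedge (EG \times_G X)_+
\]
such that $(\bfK \wedge q_+) \circ \tau \simeq e(N,n) \cdot \id$.
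\end{theorem}

By Theorem~\ref{the:optimal} the degree $e(N,n)$ is optimal. The statement is
specific to $K$-theory. In Section~\ref{sec:other} we show that it fails for
singular homology, but that all (co-)homology theories admit a transfer of some
larger degree which again depends only on $N$ and the dimension.

The earlier general formulas for $K^*(BG)$ of Adem~\cite{Adem} and
L\"uck~\cite{Lueck}, as well as their extension to Morava $E$-theory by L\"uck,
Patchkoria and Schwede~\cite{LPS}, hold after tensoring with a $\IQ$-algebra and
hence do not see the error terms.

Our methods are closer to work on the existence of vector bundles.
Pardon~\cite{Pardon} proved that Chern characters on orbispaces have bounded
denominators, with an inexplicit bound that depends on the orders of the isotropy
groups. Bounding obstructions by comparing eigenvalues of Adams operations is a
classical idea, compare~\cite{Adams}. Becerra and Lupercio~\cite{BL1,BL2} apply it
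with operations $\psi^l$, where $l \equiv 1$ modulo the exponent, in order to
construct bundles with regular fibers on orbifolds. We apply the same operations
to a different obstruction. This gives the optimal bound except at the prime $2$
when $N \equiv 2 \bmod 4$. There we reduce the problem to $K(\IZ/2,2)$ and then
use Cartan's computation of its homology, following Antieau and
Williams~\cite{AW}. The numbers $e(N,n)$ appear in their paper as upper bounds in
the topological period--index problem.

\section{Some preliminaries about diagrams of spectra}\label{sec:prelim}

We work in the $\infty$-category of spectra~\cite{Lurie}. Let $\calc$ be a small
category, or a space regarded as an $\infty$-groupoid. A \emph{$\calc$-spectrum}
is a covariant functor from $\calc$ to spectra. We denote by $[\bfF,\bfF']_\calc$
the group of homotopy classes of natural transformations, and by $\bfS$ the sphere
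spectrum and also the constant functor with this value. Postnikov truncations and
connective covers are formed objectwise. If $\calc$ is a space, $\lim^s_\calc$
means cohomology with local coefficients.

\begin{lemma}\label{lem:filtration}
Let $\bfF$ be a $\calc$-spectrum with $\pi_m\bfF = 0$ for almost all $m$. Then
$[\Sigma^i\bfS,\bfF]_\calc$ has a finite filtration, natural in $\bfF$, whose
quotients are subquotients of the groups $\lim^{m-i}_\calc \pi_m\bfF$, one for
each $m$.
\end{lemma}
\begin{proof}
We have $[\Sigma^i\bfS,\bfF]_\calc = \pi_i(\holim_\calc \bfF)$. If $\bfF$ is
concentrated in degree $m$, this is $\lim^{m-i}_\calc \pi_m\bfF$. In general one
uses the Postnikov tower of $\bfF$.
\end{proof}

For a connected space $Z$ define $\bfC(Z)$ by the cofiber sequence
\[
\Sigma^\infty Z_+ \to \bfS \xrightarrow{\delta} \bfC(Z).
\]
This is natural for unpointed maps. After the choice of a base point we have
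$\bfC(Z) \simeq \Sigma\Sigma^\infty Z$, so that $\pi_m\bfC(Z) = 0$ for $m \le 1$.

Fix $N$ and a prime $p$ dividing $N$. Put $\bfE(Z) = \bfK_{(p)} \wedge \bfC(Z)$,
and let $\bfE_n(Z)$ be its truncation to the degrees $2,3,\ldots,2n+1$. The unit
of $\bfK_{(p)}$ gives a transformation $\bfC \to \bfE$, which lifts uniquely to
the $1$-connected cover of $\bfE$. Hence we obtain a natural transformation
\[
\delta_n \colon \bfS \xrightarrow{\delta} \bfC \to \bfE_n .
\]
Every diagram of connected spaces indexed by $\calc$ thus yields $\calc$-spectra
$\bfC$, $\bfE$, $\bfE_n$ and an element $\delta_n \in [\bfS,\bfE_n]_\calc$.

For $l$ prime to $p$ the stable Adams operation
$\psi^l \colon \bfK_{(p)} \to \bfK_{(p)}$ is a map of homotopy ring spectra which
acts on $\pi_{2j}$ by $l^j$. It induces natural self-maps of $\bfE$ and $\bfE_n$.
Since it preserves the unit, we get
\begin{equation}\label{eq:invariant}
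\psi^l \circ \delta_n = \delta_n .
\end{equation}

For a finite group $H$ put $I_p(H) = \widetilde K^0(BH;\IZ_p)$. We need the
following consequence of the Atiyah--Segal completion theorem,
see~\cite[Theorem~0.3]{Lueck}. We have $K^1(BH;\IZ_p) = 0$, and passing from
representations to the associated bundles gives an isomorphism
\begin{equation}\label{eq:Ip}
\im\bigl(\operatorname{res} \colon I(H) \to I(H_p)\bigr) \otimes_\IZ \IZ_p
\cong I_p(H).
\end{equation}
Here $H_p$ is a Sylow $p$-subgroup and $I(H)$ is the augmentation ideal of the
complex representation ring $R(H)$.

\begin{lemma}\label{lem:weights}
Let $H$ be a finite group of exponent $N$. Then $\pi_m\bfE(BH) = 0$ for odd $m$,
and there are natural isomorphisms
\[
\pi_{2j}\bfE(BH) \cong \hom_{\IZ_p}(I_p(H),\IZ/p^\infty).
\]
If $l \equiv 1 \bmod N$, then $\psi^l$ is the identity on $I_p(H)$ and is
multiplication by $l^j$ on $\pi_{2j}\bfE(BH)$.
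\end{lemma}
\begin{proof}
Since $BH$ is rationally acyclic, the Bockstein homomorphism identifies
$\widetilde K_m(BH;\IZ/p^\infty)$ with
$\widetilde K_{m-1}(BH)_{(p)} = \pi_m\bfE(BH)$, compatibly with $\psi^l$. For
every space $Z$ the Kronecker pairing identifies $K^m(Z;\IZ_p)$ with
$\hom(K_m(Z;\IZ/p^\infty),\IZ/p^\infty)$, because both sides are cohomology
theories satisfying the disjoint union axiom and the claim holds for a point. Now
Pontryagin duality gives the homotopy groups of $\bfE(BH)$.

If $\chi$ is the character of $V \in R(H)$, then $\psi^l V$ has the character
$h \mapsto \chi(h^l) = \chi(h)$. Hence $\psi^l$ is the identity on $I_p(H)$
by~\eqref{eq:Ip}. For $x \in I_p(H)$ and $y \in \pi_{2j}\bfE(BH)$ we obtain in
$\pi_{2j}(\bfK) \otimes \IZ/p^\infty$
\[
\langle x,\psi^l y\rangle = \langle \psi^l x,\psi^l y\rangle
= \psi^l\langle x,y\rangle = l^j \cdot \langle x,y\rangle .
\]
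This implies $\psi^l y = l^j y$.
\end{proof}

Let $\calo$ be the category of the $G$-sets $G/H$, where $H$ is finite of
exponent $N$. We always equip it with the diagram
$G/H \mapsto EG \times_G G/H \simeq BH$. For a proper $G$-$CW$-complex $X$ of
exponent $N$ and an $\calo$-spectrum $\bfF$ let
\[
X \otimes \bfF := \map_G(-,X)_+ \wedge_\calo \bfF
\]
be the tensor product of~\cite{DL}. It is exact in $\bfF$, and it is built from
one copy of $\Sigma^i\bfF(G/H)$ for each equivariant cell $G/H \times D^i$ of $X$.
In particular it is $m$-connected if all values of $\bfF$ are. Tensoring the
defining sequence of $\bfC$ with $X$ gives the cofiber sequence
\begin{equation}\label{eq:cofiber}
\Sigma^\infty (EG \times_G X)_+ \xrightarrow{q} \Sigma^\infty (G\backslash X)_+
\xrightarrow{X \otimes \delta} X \otimes \bfC =: \cone(q).
\end{equation}
We write $K_*(q)$ and $K^*(q)$ for the (co-)homology of $\cone(q)$. The reduced
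homology of each $BH$ consists of $N$-power torsion. Hence the same is true for
the homology of $\cone(q)$, and
\begin{equation}\label{eq:primes}
\cone(q) \simeq \bigvee_{p \mid N} \cone(q)_{(p)} .
\end{equation}

\section{The transfer}\label{sec:transfer}

We keep the prime $p \mid N$ fixed. The Transfer Theorem will follow from the next
result, in which the complex $X$ does not occur.

\begin{theorem}\label{the:obstruction}
We have $N^n n! \cdot \delta_n = 0$ in $[\bfS,\bfE_n]_\calo$ for all $n \ge 0$.
\end{theorem}

Its proof needs three lemmas.

\begin{lemma}\label{lem:generic}
Theorem~\ref{the:obstruction} holds if $p$ is odd or if $4$ divides $N$.
\end{lemma}
\begin{proof}
Put $l = 1+N$. By Lemmas~\ref{lem:filtration} and~\ref{lem:weights} the
$\IZ_{(p)}$-module $[\bfS,\bfE_n]_\calo$ has a $\psi^l$-invariant filtration with
$n$ quotients, on which $\psi^l$ acts by $l,l^2,\ldots,l^n$. Hence it is
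annihilated by $\prod_{j=1}^n(\psi^l - l^j)$. From~\eqref{eq:invariant} we conclude
\[
\prod_{j=1}^n (1-l^j) \cdot \delta_n = 0 .
\]
Under our assumption the $p$-adic logarithm shows
\begin{equation}\label{eq:valuation}
v_p\bigl((1+N)^j - 1\bigr) = v_p(N) + v_p(j) \quad \text{for } j \ge 1 .
\end{equation}
So the product above differs from $N^n n!$ by a unit of $\IZ_{(p)}$.
\end{proof}

If $p = 2$ and $N \equiv 2 \bmod 4$, equation~\eqref{eq:valuation} fails for even
$j$. In this case we use instead that the $2$-subgroups in question are elementary
abelian. In the next two lemmas we take $p = 2$.

\begin{lemma}\label{lem:Sylow}
Let $\calo_2 \subseteq \calo$ be the full subcategory of those $G/H$ for which $H$
is a $2$-group. Then restriction
$[\bfS,\bfE_n]_\calo \to [\bfS,\bfE_n]_{\calo_2}$ is bijective.
\end{lemma}
\begin{proof}
Let $\bfS'$ be the left Kan extension of $\bfS$ from $\calo_2$ to $\calo$. Since
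$\bfE_n$ is $2$-local, it suffices to show that the counit $\bfS' \to \bfS$ is a
$2$-local equivalence. We have $\bfS'(G/H) = \Sigma^\infty W_+$, where $W$ is the
classifying space of the comma category $\calo_2 \downarrow G/H$. This category is
equivalent to the category of $H$-orbits whose isotropy groups are $2$-groups.
Hence $W \simeq H\backslash E$, where $E$ is the classifying space of $H$ for the
family of its $2$-subgroups.

The restriction of $E$ to a Sylow $2$-subgroup $H_2$ is equivariantly
contractible, so $H_2\backslash E$ is contractible. The transfer on the
coinvariants of the cellular chain complex of $E$ shows that
$H_*(H\backslash E;\IZ_{(2)})$ is a retract of $H_*(H_2\backslash E;\IZ_{(2)})$.
Thus $W$ is $\IZ_{(2)}$-acyclic.
\end{proof}

\begin{lemma}\label{lem:elementary}
Let $\calg$ be a small full subcategory of the ordinary category of groupoids
which contains the trivial groupoid. Suppose that all its objects are connected
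and have finite elementary abelian $2$-groups as vertex groups. Then, for the
diagram $T \mapsto BT$, we have $2^n n! \cdot \delta_n = 0$ in
$[\bfS,\bfE_n]_\calg$.
\end{lemma}
\begin{proof}
The vertex groups of $T \in \calg$ are abelian and hence are canonically
isomorphic to $H_T := H_1(BT;\IZ)$. For a homomorphism
$\chi \colon H_T \to \IZ/2$, possibly trivial, let $T_\chi$ be the groupoid with
the same objects as $T$ and with
\[
\mor_{T_\chi}(x,y) = \mor_T(x,y) \times_{H_T} \IZ/2,
\]
where $H_T$ acts on $\IZ/2$ through $\chi$. It is connected with vertex group
$\IZ/2$, and there is an obvious functor $T \to T_\chi$ inducing $\chi$.

Let $\widehat\calg$ be the category of pairs $(T,\chi)$, in which a morphism
$(T,\chi) \to (T',\chi')$ is a functor $f \colon T \to T'$ with
$\chi = \chi' \circ f_*$. We equip $\widehat\calg$ with the diagram
$(T,\chi) \mapsto BT_\chi$. It sends every morphism to a homotopy equivalence.
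Therefore it factors through the classifying space of the monoid of self-homotopy
equivalences of $B\IZ/2$, which is a $K(\IZ/2,2)$. Consequently the class
$\delta_n \in [\bfS,\bfE_n]_{\widehat\calg}$ is pulled back from
$[\bfS,\bfE_n]_{K(\IZ/2,2)}$. By Lemmas~\ref{lem:filtration}
and~\ref{lem:weights} the latter group is filtered by subquotients of
\[
H^{2j}(K(\IZ/2,2);\IZ/2^\infty)
= \hom\bigl(H_{2j}(K(\IZ/2,2);\IZ),\IZ/2^\infty\bigr), \qquad 1 \le j \le n .
\]
By Cartan's computation, $H_{2j}(K(\IZ/2,2);\IZ)$ is annihilated by $2j$ for
$j \ge 1$, see~\cite[Section~3]{AW}. Hence $2^n n! \cdot \delta_n = 0$ over
$\widehat\calg$.

It remains to pass from $\widehat\calg$ to $\calg$. Let $\bfP$ be the right Kan
extension of the $\widehat\calg$-spectrum $\bfE_n$ along the forgetful functor
$\widehat\calg \to \calg$. The comma category under $T$ has one component for each
$\chi \colon H_T \to \IZ/2$, and this component has the initial object
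$(T,\chi)$. Thus
\[
\bfP(T) = \prod_{\chi} \bfE_n(BT_\chi), \qquad
[\bfS,\bfP]_\calg = [\bfS,\bfE_n]_{\widehat\calg}.
\]
The functors $T \to T_\chi$ define a map of $\calg$-spectra
$u \colon \bfE_n \to \bfP$. By naturality, $u_*$ sends the class $\delta_n$ over
$\calg$ to the class $\delta_n$ over $\widehat\calg$. So it suffices to prove that
$u_* \colon [\bfS,\bfE_n]_\calg \to [\bfS,\bfP]_\calg$ is injective.

Regard each $\chi$ as a one-dimensional complex representation. The elements
$[\chi] - 1$ for non-trivial $\chi$ form a $\IZ_2$-basis of $I_2(H_T)$. By
Lemma~\ref{lem:weights}, the map $\pi_{2j}(u)$ is therefore an isomorphism onto
the product of the factors belonging to the non-trivial $\chi$. The projection to
the factor of the trivial character is natural in $T$. Hence the cofiber $\bfQ$ of
$u$ has the constant functor $\IZ/2^\infty$ as $\pi_{2j}\bfQ$ for $1 \le j \le n$,
and no other homotopy groups. The trivial groupoid is a terminal object of
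$\calg$, so the classifying space of $\calg$ is contractible and
$\lim^{2j-1}_\calg \pi_{2j}\bfQ = 0$. Lemma~\ref{lem:filtration} gives
$[\Sigma\bfS,\bfQ]_\calg = 0$, and thus $u_*$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:obstruction}]
By Lemma~\ref{lem:generic} we may assume $p = 2$ and $N \equiv 2 \bmod 4$. Then a
$2$-group of exponent $N$ is elementary abelian. The space $EG \times_G G/H$ is
naturally equivalent to the classifying space of the transport groupoid of $G/H$.
Hence our diagram on $\calo_2$ is pulled back from a category $\calg$ as in
Lemma~\ref{lem:elementary}, and $2^n n! \cdot \delta_n$ vanishes over $\calo_2$.
By Lemma~\ref{lem:Sylow} it vanishes over $\calo$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:transfer}]
Put $e = e(N,n)$ and let $p \mid N$. Since $v_p(e) = v_p(N^n n!)$,
Theorem~\ref{the:obstruction} says that $e$ times the transformation
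$\bfS \to \bfC \to \bfE$ of $\calo$-spectra factors through the
$(2n+1)$-connected cover of $\bfE$. We tensor with $X$ and find that $e$ times the
map
\[
\Sigma^\infty (G\backslash X)_+ \to \cone(q) \to \bfK \wedge \cone(q)_{(p)}
\]
factors through a $(2n+1)$-connected spectrum. It is null-homotopic, because
$G\backslash X$ has dimension at most $2n+1$. By~\eqref{eq:primes} the same holds
with $\bfK \wedge \cone(q)$ as target. By adjunction, the map of $\bfK$-modules
$\bfK \wedge (G\backslash X)_+ \to \bfK \wedge \cone(q)$ is annihilated by $e$.
Now~\eqref{eq:cofiber} shows that $e \cdot \id$ lifts along $\bfK \wedge q_+$.
\end{proof}

\begin{remark}
Complexification followed by realification is multiplication by $2$ on
$\mathbf{KO}$. Hence $2e(N,n)$ annihilates the map
$\Sigma^\infty (G\backslash X)_+ \to \mathbf{KO} \wedge \cone(q)$, and there is a
transfer of degree $2e(N,n)$ in real $K$-theory. For odd $N$ the factor $2$ can be
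dropped by~\eqref{eq:primes}.
\end{remark}

\section{Borel cohomology and Borel homology}\label{sec:Borel}

For an arbitrary proper $G$-$CW$-complex $X$ put
\begin{align*}
A^k(X) &:= \ker\bigl(q^* \colon K^k(G\backslash X) \to K^k(EG \times_G X)\bigr);\\
A_k(X) &:= \cok\bigl(q_* \colon K_k(EG \times_G X) \to K_k(G\backslash X)\bigr).
\end{align*}
We will use Anderson's universal coefficient theorem, see~\cite[Theorem~5.1]{JL}.
It provides for every $CW$-complex $Z$ a natural exact sequence
\begin{equation}\label{eq:UCT}
0 \to \ext_\IZ(K_{k-1}(Z),\IZ) \to K^k(Z) \to \hom_\IZ(K_k(Z),\IZ) \to 0 .
\end{equation}

\begin{lemma}\label{lem:ext}
If $X$ has exponent $N$, then $A^k(X)$ is a subquotient of
$\ext_\IZ(A_{k-1}(X),\IZ)$.
\end{lemma}
\begin{proof}
Since $K_*(q)$ is torsion, so are the kernel and the cokernel of $q_*$. Let
$x \in A^k(X)$. Its image in $\hom_\IZ(K_k(G\backslash X),\IZ)$ factors through
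the torsion group $A_k(X)$ and hence vanishes. By~\eqref{eq:UCT}, the element $x$
lies in the kernel of the composite
\[
\ext_\IZ(K_{k-1}(G\backslash X),\IZ) \to \ext_\IZ(\im(q_*),\IZ)
\to \ext_\IZ(K_{k-1}(EG \times_G X),\IZ).
\]
The second map is injective because $\hom_\IZ(\ker(q_*),\IZ) = 0$. The kernel of
the first one is a quotient of $\ext_\IZ(A_{k-1}(X),\IZ)$.
\end{proof}

\begin{theorem}[Error terms for the Borel construction]\label{the:Borel}
Let $X$ be a proper $G$-$CW$-complex of dimension at most $d$ and of exponent $N$.
Then:
\begin{enumerate}
\item\label{Borel:split}
For every $k \in \IZ$ there are homomorphisms
\[
\rho \colon K^k(EG \times_G X) \to K^k(G\backslash X), \qquad
\sigma \colon K_k(G\backslash X) \to K_k(EG \times_G X)
\]
such that $\rho \circ q^*$ and $q_* \circ \sigma$ are multiplication by
$e(N,\lfloor d/2\rfloor)$;
\item\label{Borel:hom}
For $k = 0,1$ the group $A_k(X)$ is annihilated by $e(N,\lfloor (d-k)/2\rfloor)$;
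\item\label{Borel:cohom}
For $k = 1,2$ the group $A^k(X)$ is annihilated by $e(N,\lfloor (d-k)/2\rfloor)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\eqref{Borel:split} The transfer $\tau$ of Theorem~\ref{the:transfer} induces
$\sigma$ on homotopy groups and $\rho$ on homotopy classes of $\bfK$-module maps
to $\Sigma^k\bfK$.

For the other assertions put $n = \lfloor (d-k)/2\rfloor$ and let $X'$ be the
$(2n+k)$-skeleton of $X$. All cells outside $X'$ have dimension $2n+k+1$. Hence
$K_k$ and $K^k$ vanish on the pair $(G\backslash X,G\backslash X')$. So
$A_k(X') \to A_k(X)$ is surjective and $A^k(X) \to A^k(X')$ is injective.

\smallskip\noindent
\eqref{Borel:hom} If $n < 0$, then $X'$ is empty. Otherwise $\dim(X') \le 2n+1$,
and $e(N,n)$ annihilates $A_k(X')$ by assertion~\eqref{Borel:split}.

\smallskip\noindent
\eqref{Borel:cohom} Assertion~\eqref{Borel:hom}, applied to $X'$ in degree $k-1$,
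shows that $e(N,n)$ annihilates $A_{k-1}(X')$. By Lemma~\ref{lem:ext} it
annihilates $A^k(X')$.
\end{proof}

\section{The torsion subgroups}\label{sec:torsion}

In this section $X$ is a finite proper $G$-$CW$-complex of dimension at most $d$
and of exponent $N$. By~\cite[Lemma~3.5, Theorems~3.6 and~3.7]{JL} we have
\begin{equation}\label{eq:relative}
K^{k+1}(q) \cong \prod_{p \mid N} K^{k+1}(q;\IZ_p)
\cong B^k(X) \times \prod_{p \mid N} \IZ_p^{\,r_p^k},
\end{equation}
where $B^k(X) := \tors K^{k+1}(q)$ is finite and $r_p^k$ is given by~\eqref{eq:r}.
As $K_k(q)$ is torsion, \eqref{eq:UCT} identifies $K^{k+1}(q)$ with
$\hom_\IZ(K_k(q),\IQ/\IZ)$. Pontryagin duality, compare~\cite[Lemma~4.2]{JL}, gives
\begin{equation}\label{eq:relative_homology}
K_k(q) \cong B^k(X) \times \bigoplus_{p \mid N} (\IZ/p^\infty)^{r_p^k}.
\end{equation}

\begin{theorem}\label{the:B}
Let $t$, $M$ and $N'$ be as in Theorem~\ref{the:main}~\eqref{main:B}. Then
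$B^k(X)$ is annihilated by $t \cdot M \cdot e(N',\lfloor (d-k)/2\rfloor)$ for
$k = 1,2$.
\end{theorem}
\begin{proof}
Fix $p \mid N$, and put $l = 1+N'$ and $n = \lfloor (d-k)/2\rfloor$. The skeletal
filtration of $X$ gives a spectral sequence
\[
E_2^{s,u} = H^s_G\bigl(X;\widetilde K^u(B-;\IZ_p)\bigr)
\Longrightarrow K^{s+u+1}(q;\IZ_p),
\]
whose $E_2$-term is Bredon cohomology. The odd rows vanish. The row $u = -2i$ is
$H^*_G(X;I_p)$, and $\psi^l$ acts on it by $l^i$ according to
Lemma~\ref{lem:weights}.

We first show that $tM$ annihilates the torsion of $H^s_G(X;I_p)$. Let $\Lambda$
be obtained from $\IZ_p$ by adjoining a primitive $N$-th root of unity, and view
characters as taking values in $\Lambda$. Let $\cl(H)$ be the module of functions
$\con_p(H) \to \Lambda$. By~\eqref{eq:Ip}, taking characters gives a natural
injection $I_p(H) \otimes_{\IZ_p} \Lambda \to \cl(H)$. Given $f \in \cl(H)$,
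extend it by zero to a class function on $H$. Then
\[
|H| \cdot f = \sum_{\chi \text{ irreducible}}
\Bigl(\sum_{h \in H} f(h)\chi(h^{-1})\Bigr) \cdot \chi
\]
lies in $I(H) \otimes_\IZ \Lambda$, since $f(1) = 0$. Thus multiplication by $M$
on $H^s_G(X;I_p) \otimes_{\IZ_p} \Lambda$ factors through $H^s_G(X;\cl)$. The
natural bijection between $\con_p(H)$ and
$\coprod_{(g) \in \con_p(G)} C_G\langle g\rangle\backslash (G/H)^{\langle g\rangle}$
yields an isomorphism of cellular cochain complexes, and hence
\[
H^s_G(X;\cl) \cong \prod_{(g) \in \con_p(G)}
H^s\bigl(C_G\langle g\rangle\backslash X^{\langle g\rangle};\Lambda\bigr).
\]
The torsion of this group is annihilated by $t$. Since $\Lambda$ is free over
$\IZ_p$, the claim follows.

The differentials commute with $\psi^l$ and connect different rows, so their
images are torsion. Hence the torsion of $E_\infty^{s,u}$ is a subquotient of the
torsion of $E_2^{s,u}$. It is annihilated by $tM$, and it vanishes for $s = 0$
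because $H^0_G(X;I_p)$ is torsionfree. Consequently $B := \tors K^{k+1}(q;\IZ_p)$
is zero if $n < 0$. For $n \ge 0$ it has a $\psi^l$-invariant filtration
\[
B = F_0 \supseteq F_1 \supseteq \cdots \supseteq F_{n+1} = 0
\quad \text{with} \quad F_i/F_{i+1} \subseteq \tors E_\infty^{k+2i,-2i}.
\]
Fix $0 \le j \le n$. The operator $\prod_{i<j}(\psi^l - l^i)$ maps $B$ to $F_j$,
multiplication by $tM$ maps $F_j$ to $F_{j+1}$, and $\prod_{i>j}(\psi^l - l^i)$
annihilates $F_{j+1}$. Here and below $i$ runs through $0,\ldots,n$. So
$tM\prod_{i \neq j}(\psi^l - l^i)$ annihilates $B$ for every $j$. Now consider the
polynomial identity
\[
1 = \sum_{j=0}^n \; \prod_{i \neq j} \frac{x - l^i}{l^j - l^i}.
\]
Equation~\eqref{eq:valuation} holds for $N'$ in place of $N$. Hence the $j$-th
denominator has valuation $v_p\bigl((N')^n j!\,(n-j)!\bigr) \le v_p(e(N',n))$.
Multiplying the identity by $tM \cdot e(N',n)$ and substituting $x = \psi^l$, we
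see that this number annihilates $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Since $X$ is acyclic, $EG \times_G X \to BG$ is a homology equivalence and induces
isomorphisms on $K_*$ and $K^*$. In view of~\eqref{eq:relative}
and~\eqref{eq:relative_homology}, the sequences~\eqref{eq:cohomology}
and~\eqref{eq:homology} are pieces of the long exact sequences of $q$, with
$A^k = A^k(X)$, $A_k = A_k(X)$ and $B^k = B^k(X)$. So the first three assertions
follow from Theorems~\ref{the:Borel} and~\ref{the:B}.

It remains to prove~\eqref{main:iso}. Let $D \subseteq K_k(BG)$ be the image of
$\bigoplus_p (\IZ/p^\infty)^{r_p^{k+1}}$ in~\eqref{eq:homology}. It is a quotient
of this group by a finite subgroup and hence isomorphic to it. Being divisible,
$D$ is a direct summand. Its complement is finitely generated of rank $b^k$. Thus
\[
K_k(BG) \cong \IZ^{b^k} \times T_k \times
\bigoplus_{p \mid N} (\IZ/p^\infty)^{r_p^{k+1}}
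\]
for a finite group $T_k$. Now~\eqref{eq:UCT} gives
$K^k(BG) \cong \IZ^{b^k} \times T_{k-1} \times \prod_p \IZ_p^{\,r_p^k}$. So we
have to identify $\tors K^k(BG)$ with $T^k$.

The completion theorem~\cite[Theorem~4.3]{LO} says that $K^k(EG \times_G X)$ is
the $I$-adic completion of $V = K_G^k(X)$. Both $V$ and the ring $K^0_G(X)$ are
finitely generated abelian groups. Completion is exact on finitely generated
modules over a Noetherian ring. Multiplication by a non-zero integer is injective
on $V/\tors V$, and hence also on its completion. It follows that the torsion
subgroup of the completion of $V$ is the completion of the finite module
$\tors V$, which is $T^k$.
\end{proof}

\section{Other (co-)homology theories}\label{sec:other}

The degree $e(N,n)$ is in general too small for singular homology.

\begin{example}
Let $G \cong (\IZ/2)^2$ be the group of diagonal matrices in $SO(3)$, acting on
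$X = \IR^3 \cup \{\infty\}$. Then $G\backslash X$ is a $3$-sphere and the
projection $X \to G\backslash X$ has degree $4$. By the Thom isomorphism,
$H_3(EG \times_G X;\IZ)$ is generated modulo torsion by the fundamental class of
the fiber $X$. Hence the cokernel of $H_3(q)$ is $\IZ/4$, whereas $e(2,1) = 2$.
\end{example}

Nevertheless the exponent and the dimension control the error terms of every
theory. The next result bounds the groups called $A$ and $C$
in~\cite[Theorems~3.6 and~4.1]{JL}, uniformly in the (co-)homology theory. In
contrast to Theorem~\ref{the:transfer}, it depends on Zelmanov's solution of the
restricted Burnside problem~\cite{Z1,Z2}. That this solution bounds the exponent
of $H_2(BH;\IZ)$ in terms of the exponent of $H$ is due to Moravec~\cite{Moravec}.

\begin{theorem}
For all $N$ and $d$ there is a divisor $c$ of a power of $N$ with the following
property. For every discrete group $G$ and every proper $G$-$CW$-complex $X$ of
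dimension at most $d$ and of exponent $N$, there is a map
$\Sigma^\infty (G\backslash X)_+ \to \Sigma^\infty (EG \times_G X)_+$ whose
composite with $q$ is homotopic to $c \cdot \id$.
\end{theorem}
\begin{proof}
By~\cite{Z1,Z2} there is a largest finite quotient $F_i$ of exponent $N$ of the
free group of rank $i$. On the category of finite groups $H$ of exponent $N$ the
bar complex is therefore given by $C_i(H) = \IZ[\hom(F_i,H)]$. Put
$m_i = |F_1| \cdots |F_i|$ and $m_0 = 1$.

We construct by induction over $i$ natural maps $h_j \colon C_j \to C_{j+1}$ for
$0 \le j \le i$ with $h_0 = 0$ and $\partial h_j + h_{j-1}\partial = m_i$ for
$1 \le j \le i$. Suppose this is done for $i-1$, and let $\iota \in C_i(F_i)$ be
the class of the identity. Then $z = m_{i-1}\iota - h_{i-1}\partial\iota$ is a
cycle, so $|F_i| \cdot z = \partial w$ for some $w$. We multiply the earlier maps
by $|F_i|$ and define $h_i$ by $h_i(\iota) = w$. This completes the induction. It
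shows that $m = m_d$ annihilates $\widetilde H_i(BH;\IZ)$ for $i \le d$.

By the skeletal filtration of $X$, the number $m^{d+1}$ annihilates
$H_i(\cone(q);\IZ)$ for $i \le d$. The Atiyah--Hirzebruch spectral sequence for
stable homotopy shows that $\pi_i(\cone(q))$ is annihilated for $i \le d$ by a
power of $m$ depending only on $d$. By the skeletal filtration of
$G\backslash X$, another such power $c$ annihilates the group
$[\Sigma^\infty (G\backslash X)_+,\cone(q)]$. The claim follows
from~\eqref{eq:cofiber}.
\end{proof}

\section{Examples}\label{sec:examples}

We use the following form of the Kan--Thurston theorem, see~\cite{Maunder}
and~\cite[Theorem~A]{Leary}, where our $TZ$ is the space $T_Z^\tau$. For every
finite connected simplicial complex $Z$ there is a finite aspherical complex $TZ$
of the same dimension and a homology equivalence $TZ \to Z$. The construction is
natural for inclusions $W \subseteq Z$ of connected subcomplexes, and
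$\pi_1(TW) \to \pi_1(TZ)$ is injective.

Let $Y$ be a finite aspherical complex with fundamental group $\Gamma$, and let
$y \in H^2(Y;\IZ)$. Let
\[
1 \to \IZ/N \to \Gamma_y \to \Gamma \to 1
\]
be the central extension classified by the reduction of $y$ modulo $N$. As
$\Gamma$ is torsionfree, every finite subgroup of $\Gamma_y$ lies in $\IZ/N$.
Hence the universal covering $\widetilde Y$ is a finite model for
$\underline{E}\Gamma_y$ of exponent $N$, and $q$ is the map $B\Gamma_y \to Y$. The
extension class vanishes when pulled back to $\Gamma_y$. So there is a complex
line bundle $\xi$ over $B\Gamma_y$ with
\begin{equation}\label{eq:root}
N \cdot c_1(\xi) = q^*y .
\end{equation}
The numerator of $\binom{1/N}{n} = \prod_{i=0}^{n-1}(1-iN)\big/(N^n n!)$ is prime
to $N$. Thus we have for $m \in \IZ$
\begin{equation}\label{eq:binomial}
m \cdot \binom{1/N}{n} \in \IZ \quad\Longrightarrow\quad e(N,n) \mid m .
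\end{equation}

\begin{example}[The group $A_0$ in dimension $2n$]\label{exa:homology}
Let $n \ge 1$ and $Y = T(\IC\IP^n)$. Let $y$ be a generator of $H^2(Y;\IZ)$ and
let $L$ be the line bundle with $c_1(L) = y$. Take $G = \Gamma_y$ and
$X = \widetilde Y$. The elements $(L-1)^i$ for $0 \le i \le n$ form a basis of
$K^0(Y)$. Let $\alpha \in K_0(Y)$ be the element of the dual basis belonging to
$(L-1)^n$. By~\eqref{eq:root} we have
\[
\ch(\xi) = q^*\exp(y/N) = \sum_{i=0}^n \binom{1/N}{i} \cdot q^*\ch(L-1)^i .
\]
Suppose that $m\alpha = q_*\beta$ for some $\beta \in K_0(BG)$. Computing the
Kronecker pairing with the Chern character, we find that the integer
$\langle \xi,\beta\rangle$ equals $m\binom{1/N}{n}$. By~\eqref{eq:binomial} and
Theorem~\ref{the:Borel}, the class of $\alpha$ in $A_0$ has order exactly $e(N,n)$.

One may also take for $Y$ the product of $n$ two-dimensional tori, for $y$ the sum
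of their orientation classes and for $\alpha$ the fundamental class. The same
computation gives $\langle \xi,\beta\rangle = m/N^n$. So an element of order $N^n$
occurs already for a virtually abelian group.
\end{example}

\begin{example}[The group $A^1$ in dimension $2n+1$]\label{exa:cohomology}
Let $n \ge 1$ and let $f \colon \IC\IP^n \to \IC\IP^n$ raise the homogeneous
coordinates to the $N$-th power. Let $Z$ be the simplicial mapping cylinder of a
simplicial approximation of $f$, and let $W \subseteq Z$ be its source. Put
$Y = TZ$ and $\Delta = \pi_1(TW) \subseteq \Gamma$. There are generators $y$ of
$H^2(Y;\IZ)$ and $w$ of $H^2(TW;\IZ)$ with $y|_{TW} = Nw$. Hence the central
extension splits over $\Delta$, and we can lift $\Delta$ to a subgroup of
$\Gamma_y$. Put
\[
G = \Gamma_y \ast_\Delta \Gamma_y .
\]
Let $X$ be the double mapping cylinder of the $G$-maps from
$G \times_\Delta \widetilde{TW}$ to the two spaces
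$G \times_{\Gamma_y} \widetilde Y$. It is a finite proper $G$-$CW$-complex of
dimension $2n+1$ and of exponent $N$. A finite subgroup $H \subseteq G$ fixes a
non-empty subtree of the Bass--Serre tree, and $X^H$ is a tree of contractible
spaces over this subtree. So $X$ is a model for $\underline{E}G$.

The spaces $BG$ and $G\backslash X$ are the double mapping cylinders of
\[
B\Gamma_y \leftarrow TW \to B\Gamma_y \quad\text{and}\quad Y \leftarrow TW \to Y,
\]
and $q$ respects these decompositions. Let
$\partial \colon K^0(TW) \to K^1(G\backslash X)$ be the Mayer--Vietoris boundary
map, and let $L$ be the line bundle over $TW$ with $c_1(L) = w$. Since
$H^2(TW;\IZ)$ is torsionfree, \eqref{eq:root} implies $\xi|_{TW} \cong L$. Hence
$q^*\partial L = 0$, that is, $\partial L \in A^1$.

Suppose that $m \cdot \partial L = 0$. Then $mL$ is restricted from $K^0(Y)$, so
it is an integral linear combination of the elements $(L^N-1)^i$ for
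$0 \le i \le n$. These form a basis of $K^0(TW) \otimes \IQ$, in which
$L = \sum_i \binom{1/N}{i}(L^N-1)^i$. By~\eqref{eq:binomial} and
Theorem~\ref{the:Borel}, the element $\partial L$ has order exactly $e(N,n)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{the:optimal}]
For $d \le 1$ all four numbers are $1$, and we take the trivial group. Let
$d \ge 2$. Replacing $(G,X)$ by $(G \times \IZ,X \times \IR)$ replaces $q$ by
$q \times \id_{S^1}$. The new groups $A_{k+1}$ and $A^{k+1}$ then contain the old
groups $A_k$ and $A^k$. Together with Examples~\ref{exa:homology}
and~\ref{exa:cohomology}, this produces for every $n \ge 1$ a finite model of
dimension $2n+k$ with an element of order $e(N,n)$ in $A_k$ for $k = 0,1$, and
likewise in $A^k$ for $k = 1,2$.

In each of the four cases choose $n = \lfloor (d-k)/2\rfloor$, omitting the case
if $n \le 0$. Let $G$ be the free product of the resulting groups. The associated
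tree of spaces is a finite model for $\underline{E}G$ of dimension at most $d$ and
of exponent $N$. Its map $q$ is, up to homotopy, the wedge of the maps $q$ of the
factors. So its groups $A_k$ and $A^k$ are the direct sums of those of the
factors. Finally, if $q_* \circ \sigma$ is multiplication by $c$ on
$K_0(G\backslash X)$, then $c$ annihilates $A_0$ and is therefore divisible by
$e(N,\lfloor d/2\rfloor)$.
\end{proof}

\begin{example}[The groups $B^k$]\label{exa:B}
Let $p$ be an odd prime and $m \ge 1$. First take
$Y = T(S^1 \cup_{p^m} D^2)$, $G = \IZ/p \times \pi_1(Y)$ and $X = \widetilde Y$.
The K\"unneth formula gives $K^{k+1}(q) \cong K^k(Y;\IZ_p)^{p-1}$, and hence
$B^2 \cong (\IZ/p^m)^{p-1}$. Here $d = 2$ and $N = M = p$. So the factor $t$ is
needed in Theorem~\ref{the:main}~\eqref{main:B}.

Next let $H$ be the extraspecial group of order $p^{2m+1}$ and exponent $p$, with
center $C$. Let $G = H \ast_C H$ act on its Bass--Serre tree $X$. The irreducible
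representations of $H$ restrict on $C$ either to the trivial character or to $p^m$
times a non-trivial one, and all non-trivial characters occur. The Mayer--Vietoris
sequence yields
\[
B^1 \cong \cok\bigl(I_p(H) \to I_p(C)\bigr) \cong (\IZ/p^m)^{p-1}.
\]
Here $d = 1$, $N = p$ and $t = 1$. So the factor $M$ is needed as well.
\end{example}

\end{document}
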